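\documentclass[fontsize=11pt,a4paper,DIV=12,numbers=enddot]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,thm-restate,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Lhat}{\widehat{\mathcal L}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\defn}[1]{\textsl{#1}}

\begin{document}
\title{The Face Lattice of any Triangulated 3-Manifold is Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
We prove that the face lattice of every triangulated closed connected $3$-manifold has a Hamiltonian cover graph. In particular,
this holds for all simplicial $3$-spheres. Lauff proved Hamiltonicity for shellable spheres and asked whether shellability can be
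dropped; our theorem answers this in dimension three, the first dimension with nonshellable spheres. Among normal
$3$-pseudomanifolds, Hamiltonicity characterizes the manifolds. For $4$-manifolds it can fail even when the Euler characteristic
permits it.

The proof needs no decomposition into cubes. Two spanning trees and the planarity of vertex links let us attach every triangle to
one of its edges. We then orient the dual graph so that the resulting cycles can be joined along a spanning tree. In arbitrary
dimension, a separate argument replaces shellability by partitionability, which covers all complete simplicial fans. We do not
settle the question for arbitrary spheres of dimension at least four.
\end{abstract}

\section{Introduction}\label{sec:intro}

The faces of a simplicial complex are sets, and the smallest possible change to a face adds or deletes one vertex. A cyclic listing
of all faces by such changes is a \defn{Gray code}; see~\cite{Mut23} for background. For the boundary of a polytope, one also lists
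the polytope itself, which is adjacent to all facets. For a triangulated manifold, an artificial maximum $\hat 1$ takes this role.
The listing is then a Hamilton cycle in the cover graph of the face lattice.

Behrooznia, Brenner, Merino, M\"utze, Rieck, and Verciani~\cite{BBM26} conjectured that such a cycle exists for every polytope.
Lauff~\cite{Lau26} proved this for simplicial and simple polytopes, and more generally for shellable simplicial spheres. His proof
reads a shelling in both directions to cut the face lattice into cubes, and he asks what can be proved for spheres without a
shelling. The question first arises in dimension three, where a single knotted cycle of three edges already prevents
shellability~\cite{Lic91,HZ00}.

In this paper, we show that in dimension three neither a shelling nor the topology of the sphere is needed. Every triangulation of
every closed connected $3$-manifold has a Hamiltonian face lattice. The two classes of the bipartite cover graph have equal size
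because the Euler characteristic is zero, and this necessary condition turns out to be sufficient.

We first cover the face lattice by disjoint cycles. Apart from a correction near $\hat 1$, each triangle is joined to one of its
edges and to one of its two tetrahedra, which we call its owner. Every tetrahedron owns two triangles. Suppose, for example, that
$1234$ owns $123$ and $124$, and that the triangle $134$ is joined to the edge $13$. If $1234$ and $134$ lie on different cycles,
then the exchange
\[
	\{1234,\,123\},\ \{134,\,13\}\quad\longrightarrow\quad\{1234,\,134\},\ \{123,\,13\}
\]
merges the two cycles. It thus connects $1234$ to the owner of $134$. Had $134$ been joined to the edge $34$, this exchange would
not be available, since $1234$ does not own $234$.

The central step is to choose the owners so that enough exchanges are available. We prove that this can always be done, however the
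triangles have been joined to their edges. If some tetrahedra cannot yet be connected to a fixed root, then reversing a suitable
closed trail among them in the dual graph connects at least one more.

Our results are stated in Section~\ref{sec:results}. Section~\ref{sec:prelim} collects definitions and tools, and
Section~\ref{sec:related} reviews earlier work. The proofs are in Section~\ref{sec:proofs}, and Section~\ref{sec:conclusion}
describes what they leave open.

\section{Results}\label{sec:results}

For a pure simplicial complex $\Delta$, the \defn{face lattice} $\Lhat(\Delta)$ consists of all faces, including $\emptyset$, and a
new maximum $\hat 1$. We call it \defn{Hamiltonian} if its cover graph has a Hamilton cycle. In our main theorem, the manifold need
not be orientable.

\begin{restatable}[Three-manifolds]{theorem}{threemanifolds}\label{thm:main}
Let $\Delta$ be a triangulation of a closed connected $3$-manifold, and let $F$ be a tetrahedron of $\Delta$. Then the cover graph of
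$\Lhat(\Delta)$ has a Hamilton cycle on which the neighbors of $\hat 1$ are $F$ and a tetrahedron adjacent to $F$.
\end{restatable}

Thus all faces of $\Delta$ can be listed from $F$ to an adjacent tetrahedron by adding or deleting one vertex at a time. The theorem
also has a converse.

\begin{restatable}{corollary}{pseudomanifolds}\label{cor:pseudo}
The face lattice of a normal $3$-pseudomanifold $\Delta$ is Hamiltonian if and only if $\Delta$ is a manifold.
\end{restatable}

For an $n$-manifold, Hamiltonicity requires $\chi(\Delta)=\chi(S^n)$. One dimension higher, this condition is no longer sufficient.

\begin{restatable}{proposition}{fourmanifolds}\label{prop:four}
There is a triangulated closed connected $4$-manifold with Euler characteristic $2$ whose face lattice has no perfect matching in its
cover graph, and hence is not Hamiltonian.
\end{restatable}

The condition becomes sufficient in every dimension if $\Delta$ is \defn{partitionable}. This means that the faces of $\Delta$ are the
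disjoint union of intervals $[R_F,F]=\{\sigma:R_F\subseteq\sigma\subseteq F\}$, one for each facet $F$. Every shelling gives such a
partition, but the definition involves no ordering of the facets.

\begin{restatable}[Partitionable manifolds]{theorem}{partitionable}\label{thm:part}
Let $\Delta$ be a triangulation of a closed connected $n$-manifold with $n\ge1$ and $\chi(\Delta)=\chi(S^n)$, and suppose that $\Delta$
is partitioned into intervals $[R_F,F]$. Then exactly one facet has $R_F=\emptyset$, exactly one has $R_F=F$, and the cover graph of
$\Lhat(\Delta)$ has a Hamilton cycle on which these two facets are the neighbors of $\hat 1$.
\end{restatable}

Theorem~\ref{thm:part} contains the theorem for shellable spheres in~\cite{Lau26}. It also removes the need for convexity.

\begin{restatable}{corollary}{fans}\label{cor:fans}
The simplicial sphere defined by any complete simplicial fan in $\mathbb R^d$, $d\ge2$, has a Hamiltonian face lattice.
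\end{restatable}

Finally, Theorem~\ref{thm:main} reaches spheres that cannot be made shellable by any subdivision.

\begin{restatable}{corollary}{suspensions}\label{cor:susp}
Every iterated suspension of a triangulated closed connected $3$-manifold has a Hamiltonian face lattice. In particular, in every
dimension $n\ge5$ there are simplicial spheres that are not PL and have a Hamiltonian face lattice.
\end{restatable}

\section{Preliminaries}\label{sec:prelim}

All complexes and graphs are finite. To avoid confusion with the edges of $\Delta$, we call the edges of the cover graph
\defn{covers}. A cover joins two faces that differ in one vertex, or it joins a facet to $\hat 1$.

\subsection{Complexes and Manifolds}

We write $f_i$ for the number of $i$-dimensional faces. The \defn{link} $\lk\sigma$ of a face $\sigma$ consists of the faces $\tau$
with $\tau\cap\sigma=\emptyset$ and $\tau\cup\sigma\in\Delta$. If $\Delta$ is pure of dimension $n$, its faces of dimension $n-1$ are
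its \defn{ridges}. The cover graph is bipartite by the parity of the dimension, with $\dim\emptyset=-1$ and $\dim\hat 1=n+1$. Its two
classes have equal size precisely when $\chi(\Delta)=1+(-1)^n=\chi(S^n)$.

Suppose that $\Delta$ triangulates a closed connected $n$-manifold. We use the following standard facts. Every ridge lies in exactly
two facets, which are called \defn{adjacent}. The \defn{dual graph}, whose vertices are the facets and whose edges are the ridges, is
connected. The link of a nonempty face $\sigma$ has the homology of a sphere of dimension $n-|\sigma|$. For $n=3$, every vertex link
is a $2$-sphere, so its graph is planar.

A \defn{normal $3$-pseudomanifold} is a connected complex in which every vertex link is a closed connected surface. It is a manifold
exactly when all these surfaces are spheres. Double counting gives $f_2=2f_3$ and $\sum_v\chi(\lk v)=2f_1-3f_2+4f_3=2f_1-2f_3$.
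Therefore,
\begin{equation}\label{eq:chi}
	\chi(\Delta)=f_0-f_1+f_3=\sum_v\Bigl(1-\tfrac12\chi(\lk v)\Bigr).
\end{equation}
For a closed $3$-manifold, the right-hand side vanishes, and so
\begin{equation}\label{eq:count}
	f_2=2(f_1-f_0).
\end{equation}

\subsection{Trees, Cubes, and Switches}

Besides Hall's marriage theorem, we use two known results.

\begin{theorem}[Nash-Williams~\cite{NW61}, Tutte~\cite{Tut61}]\label{thm:trees}
A graph has two edge-disjoint spanning trees if, for every partition of its vertices into $p\ge2$ nonempty parts, at least $2(p-1)$
edges join different parts.
\end{theorem}

\begin{theorem}[Fink~\cite{Fin07}]\label{thm:fink}
Let $Q$ be the graph of a cube of dimension at least two, and let $\pi$ be a perfect matching of the complete graph on $V(Q)$. Then
$Q$ has a perfect matching $M$ such that $\pi\cup M$ is a single cycle through all of $V(Q)$.
\end{theorem}

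A \defn{cycle factor} of a graph is a spanning subgraph $C$ in which all degrees are two. A \defn{switch} for $C$ is a $4$-cycle of the
graph together with two opposite edges of it that lie in $C$. These are its \defn{designated} edges. The next lemma is a standard
device for constructing Gray codes.

\begin{lemma}[Switching]\label{lem:switch}
Let $C$ be a cycle factor, and take a family of switches for $C$ in which no edge is designated twice. If the union of $C$ and these
switches is connected, then there is a Hamilton cycle that contains all edges of $C$ that are not designated.
\end{lemma}
\begin{proof}
Process the switches one at a time. If the two designated edges lie on different cycles of the current factor, replace them by the
other two edges of the $4$-cycle. This merges the two cycles. Otherwise, do nothing. The designated edges of later switches are
still present, and no cycle is ever split. In the end, each switch and each cycle of $C$ has all its vertices on one cycle. By
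connectivity, only one cycle remains.
\end{proof}

\section{Related Work}\label{sec:related}

\paragraph{Hamiltonian face lattices.}
Behrooznia et al.~\cite{BBM26} treat all $3$-polytopes and several families in higher dimensions. By Steinitz' theorem, this includes
every simplicial $2$-sphere. The closest work to ours is that of Lauff~\cite{Lau26}. He partitions the face lattice twice, using a
shelling and its reverse, and applies Gregor's extension~\cite{Gre09} of Theorem~\ref{thm:fink}. Our proof of Theorem~\ref{thm:part}
keeps his two partitions. What we add is that the second partition exists, and can be connected to the first, without an ordering of
the facets. The proof of Theorem~\ref{thm:main} uses neither partition. A shellable closed manifold is a PL sphere~\cite{DK74}, so
shellings cannot reach any other manifold.

\paragraph{Matchings and orientations.}
Alternate covers of a Hamilton cycle form a perfect matching of the face lattice. Matchings of faces are obtained from vanishing
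homology by Stanley~\cite{Sta93} and from shellings by Chari~\cite{Cha00}. Gallais~\cite{Gal10} and Meigniez~\cite{Mei} study them on
manifolds, as discrete versions of vector fields without zeros. Orientations of the dual graph with two incoming and two outgoing
arcs at each tetrahedron occur in Lackenby's taut triangulations~\cite{Lac00}. Those satisfy an additional condition around each
edge, which we do not impose. Decomposing a $4$-regular graph into closed trails by pairing the edges at each vertex is classical;
see Kotzig~\cite{Kot68}.

\paragraph{Partitionable complexes.}
Complete simplicial fans are partitionable by an argument with a generic direction~\cite{KS91}, which we recall below. On the other
hand, Duval, Goeckner, Klivans, and Martin~\cite{DGKM16} showed that Cohen--Macaulay complexes need not be partitionable. Caster,
Guyer, and Samper~\cite[Section~5]{CGS26} ask when partitions can be reversed. The form of reversal that we need is
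Lemma~\ref{lem:reverse}, which follows from the usual Euler characteristic count behind the Dehn--Sommerville relations.

\section{Proofs}\label{sec:proofs}

\subsection{Three-Manifolds}

\threemanifolds*

Fix an edge $e_0$ of $F$. We treat the lower and the upper part of the face lattice separately, and then combine them.

\subsubsection{Joining Triangles to Edges}

\begin{lemma}[Two trees]\label{lem:twotrees}
The graph of $\Delta$ has two edge-disjoint spanning trees that avoid $e_0$.
\end{lemma}
\begin{proof}
Split the vertices into two nonempty sets. Since $\Delta$ is connected, some tetrahedron $T$ meets both sets, and at least three of
its edges cross. Choose a triangle of $T$ that meets both sets. The other tetrahedron containing this triangle has a vertex outside
$T$, and this vertex lies on a fourth crossing edge. Hence every partition into $p\ge2$ parts has at least $2p$ crossing edges. At
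least $2p-1$ of them are different from $e_0$, so Theorem~\ref{thm:trees} applies to the graph with $e_0$ deleted.
\end{proof}

Fix such trees $Y$ and $Y'$. The \defn{capacity} of an edge $e$ of $\Delta$ is
\[
	\kappa(e)=\begin{cases}0&\text{if }e=e_0,\\ 1&\text{if }e\in Y\cup Y',\\ 2&\text{otherwise.}\end{cases}
\]
For a set $S$ of triangles, let $H_S$ be the graph formed by their vertices and edges. Let $r(S)$ be the dimension of its cycle space.
Thus $r(S)=m-k+c$ if $H_S$ has $m$ edges, $k$ vertices, and $c$ components.

\begin{lemma}[Few triangles]\label{lem:few}
Every set $S$ of at least two triangles of $\Delta$ satisfies $|S|\le 2r(S)-2$.
\end{lemma}
\begin{proof}
We use induction on $|S|$. Two distinct triangles give $r(S)\ge2$, so assume $|S|\ge3$. Every vertex of $H_S$ has degree at least two.

If some vertex has degree two, it lies in exactly one triangle $t\in S$. Deleting this vertex lowers the dimension of the cycle space
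by one, and the remaining graph contains $H_{S\setminus\{t\}}$. By induction, $|S|-1\le2(r(S)-1)-2$, which suffices.

Otherwise, every vertex $v$ of $H_S$ has degree $\delta_v\ge3$. The triangles of $S$ containing $v$ correspond to the edges of a
subgraph of $\lk v$ on $\delta_v$ vertices. This subgraph is simple and planar, so it has at most $3\delta_v-6$ edges. Summing over
$v$ gives $3|S|\le6m-6k$. Thus $|S|\le2(m-k)\le2r(S)-2$.
\end{proof}

\begin{lemma}[Filling the capacities]\label{lem:hall}
One can choose an edge $b(t)\subset t$ for every triangle $t$ so that each edge $e$ is chosen exactly $\kappa(e)$ times.
\end{lemma}
\begin{proof}
We check that the edges of $H_S$ have total capacity at least $|S|$, for every nonempty set $S$ of triangles. A single triangle has
at least two edges of positive capacity. Now let $|S|\ge2$. Each of $Y$ and $Y'$ has at most $k-c$ edges in $H_S$. By
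Lemma~\ref{lem:few}, the total capacity is at least
\[
	2m-2(k-c)-2=2r(S)-2\ge|S|.
\]
Apply Hall's theorem with $\kappa(e)$ copies of each edge $e$. This gives a choice in which $e$ is used at most $\kappa(e)$ times.
By~\eqref{eq:count}, the sum of all capacities is $2f_1-2(f_0-1)-2=f_2$, so all of them are exhausted.
\end{proof}

\subsubsection{Joining Triangles to Tetrahedra}

For this step, suppose that one edge $\mu(t)$ of each triangle $t$ has been \defn{marked}, in an arbitrary way. If $T$ is a
tetrahedron containing $t$, the \defn{partner} $t^T$ is the other triangle of $T$ that contains $\mu(t)$. Two triangles of $T$ are
\defn{twins in $T$} if each is the partner of the other. A triangle has at most one twin in $T$.

An \defn{ownership} assigns each triangle to one of its two tetrahedra, its \defn{owner}, so that every tetrahedron owns exactly two
triangles. The two triangles of $T$ that $T$ does not own are its \defn{exits}. We view each triangle as an arc of the dual graph that
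points to its owner. The exits of $T$ are then its outgoing arcs, and all indegrees and outdegrees equal two.

An exit $t$ of $T$ is \defn{open} if $T$ owns $t^T$. This is the situation of the example in Section~\ref{sec:intro}. If $t$ is not
open, then $t^T$ is the other exit of $T$. We call $T$ \defn{stuck} if neither exit is open. Equivalently, its two exits are twins in
$T$.

\begin{lemma}[Open paths]\label{lem:open}
For any marking and any two distinct triangles $s,s'$ of $F$, there is an ownership in which $F$ owns $s$ but not $s'$, and in which
every tetrahedron has a directed path to $F$ that consists of open exits.
\end{lemma}
\begin{proof}
Call an ownership \defn{admissible} if $F$ owns $s$ but not $s'$, and no tetrahedron other than $F$ is stuck.

To see that one exists, split the four triangles of each $T\ne F$ into two pairs, so that any two twins in $T$ form a pair. At $F$, let
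$\{s,s'\}$ be one of the pairs. Following the pairs decomposes the edges of the dual graph into closed trails. Orient each of these
trails, choosing the direction in which $s$ points to $F$ for the trail through $s$. Every tetrahedron now owns one triangle from
each of its pairs, so this ownership is admissible.

For an admissible ownership, let $Z$ be the set of tetrahedra that have a path of open exits to $F$, including $F$ itself. Choose the
ownership so that $Z$ is as large as possible. Suppose that the set $U$ of all other tetrahedra is nonempty. We will enlarge $Z$ by
reversing a closed trail in $U$.

\smallskip\noindent\emph{The border.}
The dual graph is connected, and indegrees equal outdegrees. Hence some arc leads from $U$ to $Z$. Call $T\in U$ a \defn{border}
tetrahedron if it has an exit $t$ leading to $Z$. This exit is not open, since $T\notin Z$. Thus $t^T$ is the other exit. It is open
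because $T$ is not stuck, and so it leads to $U$. We call $t$ the \defn{outer} exit and $t^T$ the \defn{inner} exit of $T$.

\smallskip\noindent\emph{Safe passages.}
Let $T\in U$ own the triangles $x,x'$ and have the exits $y,y'$. A \defn{passage} through $T$ is a pair consisting of an owned triangle
and an exit. Reversing the two arcs of the passage $(x,y)$ leaves $T$ with the exits $x$ and $y'$. We call $(x,y)$ \defn{safe} if $x$
and $y'$ are not twins in $T$. The following three properties hold.
\begin{enumerate}[(a)]
\item There are two disjoint safe passages through $T$. Indeed, if $(x,y)$ and $(x',y')$ are not both safe, then $x,y'$ are twins or
$x',y$ are twins. In either case, neither $x,y$ nor $x',y'$ are twins, so $(x,y')$ and $(x',y)$ are both safe.
\item If $T$ is a border tetrahedron, both passages to its inner exit are safe. This is because the partner of the outer exit is the
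inner exit, so the outer exit is not a twin of $x$ or $x'$.
\item If $x$ and $x'$ are twins in $T$, all four passages are safe.
\end{enumerate}

\smallskip\noindent\emph{Finding a trail.}
Consider the arcs with both ends in $U$. We give each such arc $x$ a successor among these arcs, as follows. Let $T$ be the owner of
$x$. If $T$ is a border tetrahedron, the successor is its inner exit. Otherwise, both exits of $T$ lead to $U$, and we determine the
successor by two disjoint safe passages through $T$, fixed once by~(a). An arc and its successor always form a safe passage.
Moreover, only an inner exit can be the successor of two different arcs.

Start at an inner exit $y_0$, and follow successors $y_1,y_2,\ldots$ until the first repetition $y_j=y_i$ with $i<j$. Either $i=0$, or
$y_i$ is the successor of the two different arcs $y_{i-1}$ and $y_{j-1}$. In both cases, $y_i$ is an inner exit. Thus there is a
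closed directed trail in $U$ that uses only safe passages and visits a border tetrahedron. Let $W$ be a shortest trail with these
properties.

\smallskip\noindent\emph{Reversing the trail.}
Reverse all arcs of $W$. The result is again an ownership, and no triangle of a tetrahedron in $Z$ has changed its owner. We claim
that it is admissible. A tetrahedron that $W$ visits once does not become stuck, because the passage is safe. If $W$ visits $T$ twice,
the new exits of $T$ are the two triangles that it owned before. Suppose that these are twins in $T$. By~(c), we can split $W$ at $T$
into two shorter closed trails that use only safe passages. One of them visits a border tetrahedron, contrary to the choice of $W$.
This proves the claim.

The old paths from $Z$ to $F$ stay within $Z$, so they are still open. Let $T$ be a border tetrahedron on $W$, with outer exit $t$. The
trail left $T$ through $t^T$, so $T$ now owns $t^T$. The arc $t$ was not reversed. It is therefore an open exit leading to $Z$, and $T$
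now has an open path to $F$. This contradicts the maximality of $Z$.
\end{proof}

\subsubsection{The Cycle Factor and its Switches}

Choose $b$ by Lemma~\ref{lem:hall}. Let $s_1$ and $s_2$ be the two triangles of $F$ that contain $e_0$. Since $b(s_1)\ne e_0$, the other
triangle of $F$ that contains $b(s_1)$ is not $s_2$. Call it $s_3$, and call the fourth triangle $s_4$. Mark the edges
\[
	\mu(s_1)=\mu(s_2)=e_0,\qquad \mu(t)=b(t)\quad\text{for all other triangles }t.
\]
Apply Lemma~\ref{lem:open} with $s=s_1$ and $s'=s_4$. Then $F$ owns $s_1$ and exactly one of $s_2,s_3$. Let $G$ be the owner of the
other one. The tetrahedron $G$ is adjacent to $F$, and each of $s_1,s_2,s_3$ is owned by $F$ or by $G$.

Root the trees $Y$ and $Y'$ at two different vertices. Let $C$ consist of the following covers.
\begin{enumerate}[(i)]
\item Join $\emptyset$ to both roots. For each of the two trees, join every vertex other than its root to the first edge on the path
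from that vertex to the root.
\item Join every triangle $t$ to $b(t)$. In addition, join $s_1$ and $s_2$ to $e_0$.
\item Join every triangle other than $s_1,s_2,s_3$ to its owner.
\item Join $F$ to $s_3$ and to $\hat 1$, and join $G$ to $\hat 1$.
\end{enumerate}

We verify that $C$ is a cycle factor. By~(i), the empty face and all vertices have degree two. An edge of $Y\cup Y'$ is joined to one
vertex and one triangle, and every other edge, including $e_0$, is joined to two triangles. Each of $s_1,s_2$ is joined to two
different edges. Every other triangle is joined to one edge and one tetrahedron. A tetrahedron other than $F$ and $G$ is joined to
the two triangles it owns. The neighbors of $F$ are $s_3$ and $\hat 1$. The neighbors of $G$ are $\hat 1$ and the one triangle outside
$\{s_1,s_2,s_3\}$ that it owns. Finally, the neighbors of $\hat 1$ are $F$ and $G$. Note also that $\{t,\mu(t)\}\in C$ for every
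triangle $t$.

Next, we define one switch for each tetrahedron other than $G$. For $T\notin\{F,G\}$, let $t$ be the first arc of a shortest path of open
exits from $T$ to $F$. Since $T$ owns $t^T$, the $4$-cycle
\[
	Q_T=(T,\ t^T,\ \mu(t),\ t)\qquad\text{with designated covers }\{T,t^T\}\text{ and }\{\mu(t),t\}
\]
is a switch for $C$. For $F$, we use
\[
	Q_F=(F,\ s_3,\ b(s_1),\ s_1)\qquad\text{with designated covers }\{F,s_3\}\text{ and }\{b(s_1),s_1\}.
\]
No cover is designated twice. The first designated covers involve different tetrahedra. The covers $\{\mu(t),t\}$ are distinct because
each triangle is an exit of only one tetrahedron. None of them equals $\{b(s_1),s_1\}$, since $\mu(s_1)=e_0\ne b(s_1)$.

It remains to show that the union of $C$ and the switches is connected. Let $K$ be its component containing $\hat 1$. By~(iv), $K$
contains $F$, $G$, and $s_3$. It contains $s_1$ because of $Q_F$, and then $e_0$ and $s_2$ by~(ii). Together with~(iii), this shows that
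every triangle lies in the same component as its owner. For $T\notin\{F,G\}$, the switch $Q_T$ connects $T$ to its exit $t$, and hence to
the owner of $t$, which has a shorter open path to $F$. By induction on the length of this path, $K$ contains all tetrahedra, and thus
all triangles. In $C$, every edge is joined to a triangle, every vertex is joined to an edge, and $\emptyset$ is joined to a vertex. So
$K$ contains everything.

Lemma~\ref{lem:switch} now gives a Hamilton cycle. The covers $\{F,\hat 1\}$ and $\{G,\hat 1\}$ are not designated, so both lie on this
cycle. This proves Theorem~\ref{thm:main}.\qed

\subsection{Pseudomanifolds and Four-Manifolds}

\pseudomanifolds*
\begin{proof}
A Hamilton cycle forces $\chi(\Delta)=\chi(S^3)=0$. Every summand in~\eqref{eq:chi} is nonnegative, and it is zero only if the link is a
sphere. Hence $\Delta$ is a manifold. The other direction is Theorem~\ref{thm:main}.
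\end{proof}

\fourmanifolds*
\begin{proof}
Let $X_1$ triangulate the connected sum of $32$ copies of $\mathbb{CP}^2$, and let $X_2$ triangulate the connected sum of $16$ copies of
$S^1\times S^3$. Their Euler characteristics are $34$ and $-30$. Delete a facet $F_i$ from each $X_i$, and identify the boundaries of
$F_1$ and $F_2$. The resulting manifold has Euler characteristic $34-30-2=2$.

Let $A$ be the set of faces of $X_1$ that are not contained in $F_1$. Then $\sum_{\sigma\in A}(-1)^{\dim\sigma}=\chi(X_1)-1=33$. Thus a
perfect matching must match at least $33$ elements of $A$ to elements outside $A$. The only neighbors of $A$ outside $A$ are among
$\hat 1$ and the $31$ proper subsets of $F_1$, which is not enough.
\end{proof}

\subsection{Partitionable Manifolds}

\partitionable*

We begin by showing that the partition has a complementary partition.

\begin{lemma}[Reversal]\label{lem:reverse}
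Under these hypotheses, the intervals $[F\setminus R_F,F]$ also partition $\Delta$.
\end{lemma}
\begin{proof}
Fix a face $\sigma$. Its link has the Euler characteristic of a sphere of dimension $n-|\sigma|$; for $\sigma=\emptyset$, this is our
assumption. Equivalently,
\[
	\sum_{\tau\in\Delta,\ \tau\supseteq\sigma}(-1)^{n+1-|\tau|}=1.
\]
Split the sum according to the partition. A facet $F$ contributes nothing unless $\sigma\subseteq F$. In that case it contributes the
alternating sum over $[R_F\cup\sigma,F]$, which is $1$ if $R_F\cup\sigma=F$ and $0$ otherwise. Hence exactly one facet satisfies
$F\setminus R_F\subseteq\sigma\subseteq F$.
\end{proof}

The next lemma is a symmetric form of the cube argument in~\cite{Gre09,Lau26}.

\begin{lemma}[Two partitions]\label{lem:two}
Let a graph with at least four vertices have two spanning subgraphs $D$ and $D'$, each a vertex-disjoint union of cubes of positive
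dimension. If $D\cup D'$ is connected, then there are perfect matchings $M\subseteq D$ and $M'\subseteq D'$ whose union is a Hamilton
cycle.
\end{lemma}
\begin{proof}
For any perfect matchings $M\subseteq D$ and $M'\subseteq D'$, the union is a collection of disjoint cycles, where a common edge counts as
a cycle of length two. Choose the matchings so that the number of cycles is smallest.

Suppose that a cube $Q$ of $D$ meets more than one cycle. Then $Q$ has dimension at least two. Deleting the edges of $M$ in $Q$ cuts the
cycles that meet $Q$ into paths. The ends of these paths define a perfect matching $\pi$ of the complete graph on $V(Q)$. By
Theorem~\ref{thm:fink}, we can choose $M$ anew inside $Q$ so that the paths form a single cycle. This contradicts minimality. The same
argument applies to $D'$. So the vertices of each cube lie on one cycle, and connectivity implies that there is only one cycle.
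\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:part}]
The empty face lies in exactly one interval of each of the two partitions. Thus exactly one facet $F_+$ has $R_{F_+}=\emptyset$, and
exactly one facet $F_-$ has $R_{F_-}=F_-$. They are distinct. Put
\[
	B_F=[R_F,F]\quad(F\ne F_-),\qquad B_{F_-}=\{F_-,\hat 1\},
\]
\[
	B'_F=[F\setminus R_F,F]\quad(F\ne F_+),\qquad B'_{F_+}=\{F_+,\hat 1\}.
\]
Both families partition $\Lhat(\Delta)$ into sets that induce cubes of positive dimension. Let $D$ and $D'$ be the two unions of cubes.

Let $F$ and $G$ be adjacent facets, with common ridge $\rho=F\setminus\{v\}=G\setminus\{w\}$. The ridge lies in exactly one of $B_F$ and
$B_G$, say in $B_F$. Then $\rho\notin[R_G,G]$, so $w\in R_G$ and therefore $\rho\in B'_G$. Hence $F$ and $G$ are connected in $D\cup D'$.
The dual graph is connected and every cube contains a facet, so $D\cup D'$ is connected. Now apply Lemma~\ref{lem:two}. The only
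neighbor of $\hat 1$ in $D$ is $F_-$, and its only neighbor in $D'$ is $F_+$.
\end{proof}

\fans*
\begin{proof}
Choose $x\in\mathbb R^d$ outside all hyperplanes spanned by cones of dimension $d-1$. For a facet $F$, expand $x$ in the ray generators of
its cone, and let $R_F$ be the set of rays with negative coefficient. Take a point $p$ in the relative interior of the cone of a face
$\sigma$. For small $\varepsilon>0$, the point $p+\varepsilon x$ lies in the interior of exactly one maximal cone. It lies in the cone of $F$
precisely when $R_F\subseteq\sigma\subseteq F$. So these intervals partition the sphere, and Theorem~\ref{thm:part} applies.
\end{proof}

\subsection{Suspensions}

The \defn{suspension} of $\Delta$ has the faces $\sigma$, $\sigma\cup\{u\}$, and $\sigma\cup\{w\}$ for $\sigma\in\Delta$, where $u$ and $w$ are
new vertices.

\suspensions*
\begin{proof}
Deleting $\hat 1$ from a Hamilton cycle for $\Delta$ leaves a path through all faces, from a facet $F$ to a facet $G$. Traverse this path
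with $u$ added to every face, then backwards with nothing added, and then forwards with $w$ added. This lists all faces of the
suspension from the facet $F\cup\{u\}$ to the facet $G\cup\{w\}$, and $\hat 1$ closes the cycle. The first assertion follows from
Theorem~\ref{thm:main} by induction.

For the second, start with a triangulation $\Sigma$ of the Poincar\'e homology sphere. By the double suspension theorem of Cannon and
Edwards~\cite{Can79}, suspending $\Sigma$ at least twice gives a sphere. This sphere is not PL, because $\Sigma$ is the link of one of its
faces.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:conclusion}

In dimension three, Hamiltonicity of the face lattice holds for all closed connected manifolds, regardless of their topology and of
how they are triangulated. In higher dimensions, we have shown that a partition into intervals can take the place of a shelling.

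The main remaining question is whether every simplicial sphere of dimension at least four has a Hamiltonian face lattice. Our
argument for Theorem~\ref{thm:main} uses the dimension in two places. The count~\eqref{eq:count} allows almost every ridge to be joined
to a facet, so that the dual graph reaches all cycles of the factor. The proof of Lemma~\ref{lem:open} then relies on the dual graph
being $4$-regular. Proposition~\ref{prop:four} shows that a proof in dimension four must use more of the topology than the Euler
characteristic.

For polytopes, Lauff~\cite{Lau26} can prescribe both neighbors of the maximum, while Theorem~\ref{thm:main} prescribes only one. We do
not know whether any two distinct tetrahedra of a closed connected $3$-manifold can be the neighbors of $\hat 1$.

Finally, the proof of Theorem~\ref{thm:main} gives an algorithm that is polynomial in the number of faces. It computes two spanning
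trees and one bipartite matching, and it reverses fewer than $f_3$ closed trails. Instead of taking a shortest trail, one can split any
suitable trail as in the proof of Lemma~\ref{lem:open}. This algorithm looks at the whole triangulation, and we do not know a local
rule that determines the next face on the cycle.

\end{document}
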